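\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}


\title[List coloring graphs with no $K_t$ minor]{A simple construction of graphs with no $K_t$ minor and large list chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steiner (2021) used random graphs to show that the list chromatic number of a graph with no $K_t$-minor can be as large as $(2-o(1))t$. We give a short, self-contained proof of this theorem. The random graph is replaced by a graph defined by a one-line rule, whose large clique minors are ruled out by a greedy choice and a count of words. Neither a union bound over minors nor a concentration inequality is needed.
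\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\textbf{Preliminaries.}} Graphs are finite and simple, and $[m]:=\{1,\ldots,m\}$. Two disjoint sets of vertices \emph{touch} if an edge joins them. A \emph{complete family} in a graph is a collection of non-empty sets of vertices, any two of which are disjoint and touch. A graph \emph{contains a $K_t$-minor} if it has a complete family of $t$ sets, each inducing a connected subgraph.

Suppose that each vertex $v$ of a graph $G$ has a finite list $L(v)$ of colors. An \emph{$L$-coloring} gives each vertex a color from its list so that adjacent vertices get different colors. The \emph{list chromatic number} $\chi_\ell(G)$ is the least $m$ such that an $L$-coloring exists whenever all lists have size at least $m$.

\bigskip

In 1943, Hadwiger~\cite{hadwiger} conjectured that $t-1$ colors suffice to color any graph with no $K_t$-minor. Two preprints from 2026 have changed the state of this problem: OpenAI~\cite{openai1} gave a counterexample, while Norin and Steiner~\cite{norinsteiner} proved that $O(t)$ colors are enough.

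For list coloring, the bound $t-1$ has been known to fail since Voigt~\cite{voigt} found a planar graph with list chromatic number $5$. Kawarabayashi and Mohar proposed a linear bound instead.

\begin{conjecture}[Kawarabayashi and Mohar~\cite{km}, 2007]\label{linear}
For some constant $c$ and all $t$, graphs with no $K_t$-minor have list chromatic number at most $ct$.
\end{conjecture}

This has now been proved by OpenAI~\cite{openai2}. See Gu and Xu~\cite{guxu1} for a shorter proof, and Oum, Postle and Wood~\cite{opw} for the value $c=34$. In the other direction, Bar\'at, Joret and Wood~\cite{barat} showed that $c\ge\frac43$. Kawarabayashi and Mohar had suggested that $c=\frac32$ would do, but Steiner ruled out every $c<2$ with the following theorem.

\begin{theorem}[Steiner~\cite{steiner}]\label{main}
Let $\varepsilon\in(0,1)$. There is $t_0=t_0(\varepsilon)$ such that, for each integer $t\ge t_0$, some graph $G$ with no $K_t$-minor satisfies $\chi_\ell(G)\ge(2-\varepsilon)t$.
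\end{theorem}

The difficulty lies in joining two cliques of size $n$ by almost all possible edges without creating a clique minor of order much larger than $n$. Many copies of the resulting graph are then glued along one of the cliques, as in~\cite{barat}. Steiner chooses the missing edges at random, and so do the extensions to other excluded minors in~\cite{woodall,fischer}. The shortest version of the argument that we know is due to Gu and Xu~\cite[Section~2]{guxu2}. All of these proofs estimate the probability that a fixed family of sets is complete, compare it with the number of possible families in a union bound, and apply Chernoff's inequality to control the degrees.

In this note we prove Theorem~\ref{main} without these steps. Every vertex is given an index and a word, and two vertices in different cliques are adjacent unless the word of one has a zero at the index of the other. To touch a small set, a vertex in the opposite clique needs a non-zero letter in one of a few positions, and few words meet many such demands on disjoint sets of positions. The degrees require only a count of the missing edges. The price is a larger $t_0$, doubly exponential in $\varepsilon^{-1}\log\varepsilon^{-1}$, where the random graphs of~\cite{guxu2} give a single exponential.

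Our contribution is the use of this graph and its analysis. The count of singletons that starts the analysis comes from~\cite{steiner}, and the gluing and the lists come from~\cite{barat,steiner}; we include these short arguments in full. The adjacency rule has the same form as that of the universal graphs for local colorings of Erd\H{o}s, F\"uredi, Hajnal, Komj\'ath, R\"odl and Seress~\cite{local}. A greedy selection of small sets similar to ours was used by Fox~\cite{fox} to bound clique minors in blow-ups of random graphs.

As far as we know, the question whether Theorem~\ref{main} is tight remains open.

\begin{problem}[Steiner~\cite{steiner}]
Can one take $c=2$ in Conjecture~\ref{linear}?
\end{problem}

\section{Proof of Theorem~\ref{main}}

We begin with the graph on two cliques.

\begin{lemma}\label{cliques}
For every integer $q\ge2$ there is a positive integer $N$ with the following property. If $s$ is a positive multiple of $N$ and $n=qs$, then there is a graph $H$, whose vertex set is the union of two disjoint cliques $A$ and $B$ of size $n$, such that
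\begin{itemize}
\item at most $s^2$ pairs of vertices are non-adjacent, and
\item $H$ has no complete family of $n+2s$ sets.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k:=2q^2$, choose a positive integer $r$ with $(1-k^{-q})^r\le 1/q$, and put $d:=q^2r$ and $N:=dk^d$. Take disjoint cliques $A$ and $B$ of size $n$. Label each vertex with an \emph{index} $i\in[d]$ and a \emph{word} $x\in\{0,\ldots,k-1\}^d$, using all $N$ labels $(i,x)$ equally often in each clique. Join a vertex of $A$ labeled $(i,x)$ to a vertex of $B$ labeled $(j,y)$ if and only if
\[
x_j\neq0\quad\text{and}\quad y_i\neq0.
\]
This defines $H$. Each of the two conditions fails for exactly $n^2/k$ pairs, so at most $2n^2/k=s^2$ pairs are non-adjacent.

Suppose that $\mathcal Z$ is a complete family of $n+2s$ sets in $H$. If $z$ of them are singletons, then $2n\ge 2(n+2s)-z$, so $z\ge4s$. As the construction is symmetric, we may assume that at least $2s$ of the singletons lie in $B$. Also, at most $n$ members of $\mathcal Z$ meet $B$, so at least $2s$ members lie inside $A$.

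From the latter, greedily choose sets $Y_1,\ldots,Y_r$ of size at most $q$ whose sets of indices $I_1,\ldots,I_r$ are pairwise disjoint. To see that this is possible, note that at each step at most $qr$ indices have been used, and they appear on at most $qr\cdot n/d=s$ vertices of $A$. Hence at least $s$ members of $\mathcal Z$ inside $A$ avoid these indices, and the smallest of them has size at most $n/s=q$.

If $b\in B$ and $\{b\}\in\mathcal Z$, then $b$ has a neighbor in each $Y_h$, so its word has a non-zero letter in each $I_h$. Since the sets $I_h$ are disjoint, the proportion of words with this property is
\[
\prod_{h=1}^r\bigl(1-k^{-|I_h|}\bigr)\le(1-k^{-q})^r\le\frac1q.
\]
All words occur equally often in $B$. Thus $B$ contains at most $n/q=s$ singletons of $\mathcal Z$, a contradiction.
\end{proof}

It remains to attach to $A$ one copy of most of $B$ for every way of coloring $A$.

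\begin{proof}[Proof of Theorem~\ref{main}]
Let $q:=\lceil8/\varepsilon\rceil$, take $N$ from Lemma~\ref{cliques}, and set $t_0:=q^2N$. Given $t\ge t_0$, let $s$ be the largest multiple of $N$ with $(q+2)s\le t$, and put $n:=qs$. Then $s>0$ and $n+2s\le t$. Let $H$, $A$ and $B$ be as in the lemma. Since at most $s^2$ edges are missing, at most $s$ vertices of $B$ have more than $s$ non-neighbors. We can therefore fix a set $B'\subseteq B$ of $n-s$ vertices, each with at most $s$ non-neighbors.

Let $P:=[2n-s-1]$. Starting from the clique $A$, add for every map $f\colon A\to P$ a new copy $B_f$ of the clique $B'$, joined to $A$ as in $H$. There are no edges between different copies. Call the resulting graph $G$.

We first show that $G$ has no $K_t$-minor. Otherwise it has a complete family of $n+2s$ connected sets. The members that avoid $A$ are connected and touch each other, so they all lie in a single copy $B_f$. Intersect every member with $A\cup B_f$; none becomes empty. Two members that meet $A$ still touch, as $A$ is a clique. A member that avoids $A$ is unchanged and has all its neighbors in $A\cup B_f$, so it still touches all the others. This gives a complete family of $n+2s$ sets in a copy of $H[A\cup B']$, contrary to Lemma~\ref{cliques}.

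Next, give each vertex of $A$ the list $P$, and give each vertex $b\in B_f$ the list
\[
L(b):=P\setminus\{f(a): a\in A\text{ is not adjacent to }b\}.
\]
Every list has size at least $2n-2s-1$. Suppose that $G$ has an $L$-coloring, and let $f$ be its restriction to $A$. Any two vertices of $A\cup B_f$ have different colors: either they are adjacent, or one lies in $A$ and its color was removed from the list of the other. This is impossible, since $|A\cup B_f|=2n-s>|P|$.

Hence $\chi_\ell(G)\ge 2n-2s=2(q-1)s$. As $s>\frac{t}{q+2}-N$ and $N\le t/q^2$, we obtain
\[
\chi_\ell(G)\ge\Bigl(2-\frac6{q+2}\Bigr)t-2qN\ge\Bigl(2-\frac8q\Bigr)t\ge(2-\varepsilon)t.\qedhere
\]
\end{proof}

\end{document}
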